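\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{hypothesis}{Hypothesis}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tro}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\dd}{\mathfrak{d}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Robust non-hyperbolicity at large scales\\ of a strongly coupled mean-field system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chaotic hypothesis of Gallavotti and Cohen proposes that large chaotic systems behave macroscopically like uniformly hyperbolic ones. Wormell gave numerical evidence against it: a homoclinic tangency, at one coupling strength, in the thermodynamic limit of a mean-field system of expanding maps. We prove that the same system has a tangency between stable and unstable manifolds at \emph{every} sufficiently large coupling strength $t$, and that it survives all $C^1$-small perturbations. The fixed point studied by Wormell has a quadratic homoclinic tangency for a dense set of large $t$. We also prove that every attractor either contains a tangency or has a mean field that is periodic to within $\pi/(4t)$. Thus, at strong coupling, no attractor of this system is both macroscopically chaotic and uniformly hyperbolic. The proofs use no computer assistance.
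\end{abstract}

\section{Introduction}

Uniformly hyperbolic systems have a well-developed statistical theory, but few systems of physical interest are known to belong to this class. When there are many degrees of freedom it is customary to use the theory anyway, on the strength of the following principle.

\begin{hypothesis}[Gallavotti--Cohen \cite{GC}]\label{hyp}
As far as its macroscopic behaviour is concerned, a large chaotic system may be treated as transitive and uniformly hyperbolic on its attractor.
\end{hypothesis}

Mean-field coupled maps allow this principle to be tested. As the number of subsystems tends to infinity, their distribution evolves under a deterministic nonlinear map, the self-consistent transfer operator \cite{Keller,Tanzi}. Following \cite{Wormell}, we read Hypothesis~\ref{hyp} as a statement about this map. The rigorous theory of such operators has mainly concerned their equilibria. For weakly coupled expanding maps there is a stable equilibrium with linear response \cite{ST,Galatolo}, near which macroscopic Lyapunov exponents are negative \cite{AT}. At stronger coupling there are results on bistability \cite{BKZ}, bifurcations \cite{BL} and local stability \cite{CGT}.

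The evidence for non-hyperbolic macroscopic chaos has been numerical. Wormell and Gottwald \cite{WG} observed H\'enon-like limit dynamics. Wormell \cite{Wormell} then introduced an explicit family of limit systems $F_t$ and located a homoclinic tangency at $t\approx2.786$, to high precision but without rigorous validation. Its persistence was inferred by analogy with a theorem of Palis and Viana \cite{PV} on diffeomorphisms, which the $F_t$ are not. Simulations were used to place the tangency on the attractor.

This paper proves non-hyperbolicity for the same family, with no change to the model, on a whole half-line $t\ge t_0$. Theorem~\ref{t:tangency} shows that for each such $t$ the homoclinic class of Wormell's fixed point contains a quadratic tangency, and that a tangency persists under $C^1$-small perturbations of $F_t$. For a dense set of these $t$, the stable and unstable manifolds of the fixed point itself are tangent. Theorem~\ref{t:attractor} shows that an attractor can avoid the tangency only by being macroscopically trivial: its mean field must be periodic to within $\pi/(4t)$, and its basin cannot contain a ball of radius $Ct^{-2}$ about any of its points. This exception does occur, and the exponent $2$ is sharp. We do not compute $t_0$, and we do not validate the particular tangency at $t\approx2.786$.

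Several ideas are borrowed. Large $t$ is an anti-integrable limit in the sense of Aubry and Abramovici \cite{AA}, and we write orbits in Shilnikov's cross form \cite{Shilnikov}. The model for our first theorem is Duarte's result that homoclinic tangencies are dense among large parameters of the standard map \cite{Duarte}. In place of his thickness estimates we use a blender together with a folded stable manifold, a mechanism due to Bonatti and D\'iaz \cite{BD96,BD12}. Our blender arises from the quadratic response of the doubling map. For global control of densities we use Pick functions, which Bardet, Keller and Zweim\"uller \cite{BKZ} applied to coupled fractional linear maps.

Section~\ref{s:model} presents the model and Section~\ref{s:manifolds} the geometric notions we need. Section~\ref{s:reduction} reduces the dynamics at strong coupling, and Section~\ref{s:obtaining} constructs the tangency. The theorems are stated and proved in Section~\ref{s:results} and discussed in Section~\ref{s:conclusion}. The Appendix contains the proof of Lemma~\ref{l:pick} and a Taylor expansion.

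\section{Model}\label{s:model}

\subsection{Mean-field system}

Let $\dd(q)=2q-\sign q$ be the doubling map of $[-1,1]$, and let $p_s(y)=y+s(1-y^2)$. The system of \cite{Wormell} is
\[
q^{(j)}_{n+1}=p_{s_n}\big(\dd(q^{(j)}_n)\big),\qquad s_n=\tfrac3{16}\cos(8t\Phi_n),\qquad \Phi_n=\frac1M\sum_{j=1}^Mq^{(j)}_n .
\]
For $|s|\le\frac3{16}$ the map $p_s\circ\dd$ has two full branches and slope at least $\frac54$. Its inverse branches are $(u_s\pm1)/2$, where
\[
u_s(z)=p_s^{-1}(z)=\frac{2(z-s)}{1+\sqrt{1-4s(z-s)}} .
\]

\subsection{Thermodynamic limit}

The transfer operator of $p_s\circ\dd$ is
\[
\tro_s\mu=u_s'\cdot(\tro_0\mu)\circ u_s,\qquad \tro_0\mu(y)=\tfrac12\mu\big(\tfrac{y-1}2\big)+\tfrac12\mu\big(\tfrac{y+1}2\big).
\]
All integrals in $q$ are over $[-1,1]$. With $\varphi\mu=\int q\mu\,dq$, the limit $M\to\infty$ is the map of densities
\[
F_t(\mu)=\tro_s\mu,\qquad s=\tfrac3{16}\cos(8t\,\varphi\mu).
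\]
The new mean field is an affine function of $s$:
\begin{equation}\label{e:affine}
\varphi\tro_s\mu=A\mu+sB\mu,\qquad A\mu=\int\dd\,\mu\,dq,\quad B\mu=\int(1-\dd^2)\,\mu\,dq .
\end{equation}

\subsection{Function spaces}\label{ss:spaces}

Let $D=\{|z|<\frac65\}$. Let $X$ be the Banach space of holomorphic functions on $D$, real on the real axis, for which $\sup_D|h|+\sup_D|h'''|$ is finite. Put $\M=\{\mu\in X:\int\mu\,dq=1\}$, and let $\Pp\subset\M$ be the convex set of probability densities.

On the circle $|y|=r=\frac{11}8$ we have
\[
r\operatorname{Re}\big(p_s(y)/y\big)\ge r-\tfrac3{16}(r^2-1)>1.208 .
\]
By the argument principle, $u_s$ maps $D'=\{|z|<1.205\}$ into $\{|y|<r\}$. The inverse branches therefore map $D'$ into $\{|z|<\frac{19}{16}\}\subset D$, and this remains true for complex $s$ near $[-\frac3{16},\frac3{16}]$. Hence $\tro_s$ is a compact operator on $X$ that depends analytically on $s$. The map $F_t:\M\to\M$ preserves $\Pp$ and is \emph{smooth}, by which we mean $C^\infty$ with each derivative bounded on bounded sets.

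For $0<\beta\le\frac34$, let $\K_\beta\subset\Pp$ be the closed convex hull of the densities
\[
\nu_b(q)=\frac{1-b^2}{2(1-bq)^2},\qquad |b|\le\beta .
\]
These sets are compact, and they shrink to the uniform density $\frac12$ as $\beta\to0$. Write $\K=\K_{3/4}$. The following lemma is proved in the Appendix.

\begin{lemma}\label{l:pick}
Let $0<\beta\le\frac34$.
\begin{enumerate}
\item[(a)] If $0\le\tau\le1$ and $|s|\le\tau\beta/4$, then $\tro_s\K_\beta\subset\K_{\beta'}$, where $\beta'=\beta/\big(1+(1-\tau)(1-\beta)\big)$. In particular $F_t\K\subset\K$.
\item[(b)] For $\mu\in\K_\beta$ we have $B\mu\ge\frac12$ and $|A\mu-\frac35\varphi\mu|\le\beta/10$.
\item[(c)] For $\mu\in\Pp$ we have $\dist(F_t^n\mu,\K)\le C(4/5)^n\|\mu\|$, with $C$ an absolute constant.
\end{enumerate}
\end{lemma}

\section{Manifolds and tangencies}\label{s:manifolds}

A set $\Lambda$ is \emph{invariant} if $F_t\Lambda=\Lambda$. By Lemma~\ref{l:pick}(c), every compact invariant subset of $\Pp$ lies in $\K$.

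Since $F_t$ is not invertible, hyperbolicity is defined along two-sided orbits $(\mu_n)_{n\in\mathbb Z}$. A compact invariant set is \emph{uniformly hyperbolic} if along each such orbit in it there are splittings $E^s_n\oplus E^u_n$ of the tangent space with the following properties. The projections are uniformly bounded. The differential maps $E^s_n$ into $E^s_{n+1}$, and $E^u_n$ isomorphically onto $E^u_{n+1}$. Finally, $E^s$ contracts forwards and $E^u$ contracts backwards at a uniform exponential rate. Projecting onto the two subspaces shows that the variational equation
\begin{equation}\label{e:var}
h_{n+1}=D_{\mu_n}F_t\,h_n,\qquad n\in\mathbb Z,
\end{equation}
then has no non-zero bounded solution.

Let $\mu^*$ be a hyperbolic fixed point with one unstable direction. Its stable manifold $W^s(\mu^*)$ consists of the points whose orbits converge to $\mu^*$. Suppose a piece of it is a regular level set $\{\Psi=0\}$. An unstable curve of a hyperbolic set has a \emph{tangency} with this piece if the restriction of $\Psi$ to the curve has a multiple zero. The tangency is \emph{quadratic} if the zero is exactly double, and \emph{homoclinic} if the curve lies in the unstable manifold of $\mu^*$. The vector tangent to the curve at a tangency gives a solution of \eqref{e:var} that decays in both time directions. No compact invariant set containing this orbit is uniformly hyperbolic, either in $X$ or in a weaker norm such as $C^k$.

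An orbit that tends to $\mu^*$ in both time directions is \emph{transverse} if \eqref{e:var} has no non-zero bounded solution along it. The \emph{homoclinic class} of $\mu^*$ is the closure of the union of these transverse orbits.

An \emph{attractor} is a non-empty compact invariant set $\A\subset\Pp$ that uniformly attracts one of its neighbourhoods in $\Pp$. We do not require transitivity. Its \emph{basin} is the set of densities whose orbits converge to $\A$. If $\mu^*\in\A$, then uniform attraction forces every orbit that tends to $\mu^*$ in the past to lie in $\A$. So $\A$ contains the homoclinic class of $\mu^*$.

\section{Reduction at strong coupling}\label{s:reduction}

We will fix constants in the order $N,\delta,\rho,\theta_0,\eta$, and then take $t$ large. Constants implicit in $O(\cdot)$ do not depend on $\eta$, on $t$, or on the integer labels introduced below.

\subsection{Coordinates}

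Let $Y=\{w\in X:\int w\,dq=\varphi w=0\}$, and let $\Pi:X\to Y$ be the projection whose kernel is spanned by $1$ and $q$. We identify $\mu\in\M$ with $(\Phi,w)\in\R\times Y$ through
\[
\mu=\tfrac12+\tfrac32\Phi q+w,\qquad \Phi=\varphi\mu .
\]
Define
\[
\ell w=w'(1)-w'(-1),\qquad v(q)=\tfrac1{12}(3q^2-1),\qquad [w]=N\sup_D|w'''| .
\]
Then $v\in Y$ and $\ell v=1$. Direct integration gives
\begin{equation}\label{e:AB}
A\mu=\tfrac12\Phi+Aw,\qquad B\mu=\tfrac23+Bw,\qquad Av=0,\qquad Bv=-\tfrac1{90}.
\end{equation}
For $w\in Y$, the function $w^\perp=w-(\ell w)v$ is determined by $w'''$ and depends boundedly on it. We may therefore fix $N$ so large that
\begin{equation}\label{e:N}
|Aw^\perp|+|Bw^\perp|\le[w]/1000 .
\end{equation}
From now on $Y$ carries the equivalent norm $\|w\|=\max\{|\ell w|,[w]\}$, and products carry the maximum norm. Differentiating the formula for $\tro_0$ shows that $R=\Pi\tro_0|_Y$ satisfies
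\begin{equation}\label{e:R}
Rv=\tfrac14v,\qquad \ell Rw=\tfrac14\ell w,\qquad [Rw]\le\tfrac18[w].
\end{equation}

\subsection{Cross form}

Wherever $B\mu\ne0$, equation \eqref{e:affine} can be solved for the value of $s$ that produces a prescribed next mean field $\Phi'$. Set
\[
S(\Phi,\Phi',w)=\frac{\Phi'-\frac12\Phi-Aw}{\frac23+Bw},\qquad
Z(\Phi,\Phi',w)=\Pi\tro_{S(\Phi,\Phi',w)}\big(\tfrac12+\tfrac32\Phi q+w\big).
\]
These functions do not depend on $t$, and $F_t(\Phi,w)=(\Phi',w')$ if and only if
\begin{equation}\label{e:orbit}
\tfrac3{16}\cos(8t\Phi)=S(\Phi,\Phi',w),\qquad w'=Z(\Phi,\Phi',w).
\end{equation}
In the Appendix we show that, as $r=\max\{|\Phi|,|\Phi'|,\|w\|\}\to0$,
\begin{equation}\label{e:taylor}
Z(\Phi,\Phi',w)=Rw+\tfrac{27}2\,\Phi'(2\Phi'-\Phi)\,v+O(r\|w\|+r^3).
\end{equation}
Put $\epsilon=\frac1{100}$. Fix $\delta>0$ so small that $|S|\le\frac1{16}$ and $\|DZ-(0,0,R)\|\le\epsilon/2$ for $r\le\delta$, and that the box
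\[
Q=\{(\Phi,w):|\Phi|\le\delta,\ \|w\|\le\delta\}
\]
lies in $\Pp$.

For an integer \emph{label} $m$, define the \emph{lap} $L_m=[\frac{m\pi}{8t},\frac{(m+1)\pi}{8t}]$. Let $c_m$ be its midpoint and $J_m$ its closed middle half. On $L_m$, the equation $\frac3{16}\cos(8t\Phi)=s$ is equivalent to
\[
\Phi=\Gamma_m(s):=c_m-\frac{(-1)^m}{8t}\arcsin\frac{16s}3 .
\]
If $|s|\le\frac1{16}$, this point lies in the interior of $J_m$.

We write $O_\infty(1/t)$ for a function that is $O(1/t)$ together with each of its derivatives. Derivatives are taken in its arguments and in $\log t$, with all labels held fixed. Note that $t\,\partial_tc_m=-c_m$.

Let $\D=\{m:|c_m|\le\delta/2\}$. For $m\in\D$ and $(\Phi',w)\in Q$, the map $\Phi\mapsto\Gamma_m(S(\Phi,\Phi',w))$ sends $J_m$ into itself and equals $c_m+O_\infty(1/t)$. For large $t$ it has a unique fixed point $U_m(\Phi',w)$. Put $V_m(\Phi',w)=Z(U_m(\Phi',w),\Phi',w)$. Implicit differentiation gives
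\begin{equation}\label{e:UV}
U_m=c_m+O_\infty(1/t),\qquad V_m=Z(c_m,\Phi',w)+O_\infty(1/t).
\end{equation}
For $\Phi\in J_m$ and $(\Phi',w)\in Q$, equations \eqref{e:orbit} now read $\Phi=U_m(\Phi',w)$ and $w'=V_m(\Phi',w)$. For large $t$ the following conditions hold, with room to spare:
\begin{equation}\tag{C1}\label{C1}
U_m(Q)\subset J_m,\qquad \|V_m\|\le\delta/2,\qquad \|DU_m\|\le\epsilon,\qquad \|DV_m-(0,R)\|\le\epsilon .
\end{equation}

\section{Obtaining the tangency}\label{s:obtaining}

\subsection{Hyperbolic set and fixed point}

We say that an orbit has \emph{itinerary} $(m_n)$, with $m_n\in\D$, if $(\Phi_n,w_n)\in Q$ and $\Phi_n\in J_{m_n}$ at the times concerned.

\begin{lemma}\label{l:horseshoe}
The following hold for large $t$.
\begin{enumerate}
\item[(a)] The points with a given forward itinerary $(m_n)_{n\ge0}$ form a graph $\Phi=\sigma(w)$ over $\|w\|\le\delta$. Here $\sigma=c_{m_0}+O_\infty(1/t)$, with values in $J_{m_0}$.
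\item[(b)] The points of $Q$ having a past with a given itinerary $(m_n)_{n<0}$ form a graph $w=\gamma(\Phi)$ over $|\Phi|\le\delta$. The function $\gamma$ is $1$-Lipschitz, and its derivatives in $(\Phi,\log t)$ are $O(1)$. If all $|c_{m_n}|\le\eta$, then $t\,\partial_t\gamma=O(\eta+1/t)$.
\item[(c)] Each two-sided itinerary belongs to exactly one orbit. These orbits fill a compact, transitive, uniformly hyperbolic set $\Lambda_t$ with one unstable direction. The graphs in (a) and (b) are its local stable manifolds and unstable curves.
\end{enumerate}
\end{lemma}

\begin{proof}
An orbit with the given itinerary is a solution of
\[
\Phi_n=U_{m_n}(\Phi_{n+1},w_n),\qquad w_{n+1}=V_{m_n}(\Phi_{n+1},w_n),
\]
with $w_0$ prescribed in case (a) and $\Phi_0$ prescribed in case (b). By \eqref{C1} and \eqref{e:R}, the right-hand side maps sequences in $Q$ to sequences in $Q$. It contracts the supremum norm by the factor $\frac14+\epsilon$. This gives existence and uniqueness, as well as the Lipschitz constants $\epsilon$ for $\sigma$ and $\frac14+\epsilon$ for $\gamma$.

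By \eqref{e:UV}, the derivatives of this contraction are bounded uniformly in $t$ and in the itinerary. The same then holds for its fixed point, and $\sigma(w)=U_{m_0}(\Phi_1,w)$ has the stated form. If all $|c_{m_n}|\le\eta$, the derivative of the contraction in $\log t$ is $O(\eta+1/t)$, and hence so is that of the fixed point.

Each equation links only neighbouring times. The system and its linearisation therefore remain contractions in any weighted supremum norm whose neighbouring weights have ratio at most $\frac32$. It follows that orbits with the same one-sided itinerary approach each other at rate $(2/3)^{|n|}$, and that the two-sided orbit depends continuously on its itinerary. So $\Lambda_t$ is a continuous factor of a full shift, and is compact and transitive. It also follows that the bounded forward and backward solutions of \eqref{e:var} decay at rate $(2/3)^{|n|}$, and that their initial values are exactly the vectors tangent to $\sigma$ and to $\gamma$ respectively. These two subspaces are uniformly transverse by the Lipschitz bounds, so they give the hyperbolic splitting.
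\end{proof}

The constant itinerary $0$ gives a fixed point $\mu_t^*=(\Phi^*,w^*)$ with $\Phi^*\in J_0$. By \eqref{e:taylor} we have $w^*=O(t^{-2})$, so $S(\Phi^*,\Phi^*,w^*)=\frac34\Phi^*+O(t^{-2})>0$. Hence $0<\Phi^*<\pi/(16t)$, and $\mu_t^*$ is the fixed point considered in \cite{Wormell}. We write $H_t$ for its homoclinic class and $\gamma_*$ for its unstable curve. Itineraries with finitely many non-zero labels are dense, so $\Lambda_t\subset H_t$.

\subsection{The folded stable manifold}

The tangency will occur near $\Phi=0$, where $s$ takes its maximum value $\frac3{16}$. The image of the uniform density is $\bar\mu=\tro_{3/16}\frac12=(\frac18,\bar w)$, which need not lie in $Q$. We first extend the stable manifold to a neighbourhood of this point.

\begin{lemma}\label{l:sheet}
There is $\rho>0$ such that, for large $t$ and every label $k$ with $|c_k-\frac18|\le\rho$, the manifold $W^s(\mu_t^*)$ contains a graph $\Phi=\sigma(w)$ over $\|w-\bar w\|\le\rho$ with $\sigma=c_k+O_\infty(1/t)$. A vector at a point of this graph has bounded forward iterates if and only if it is tangent to the graph.
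\end{lemma}

\begin{proof}
Let $\bar\mu_n=\tro_0^n\bar\mu=(\bar\Phi_n,\bar w_n)$. By Lemma~\ref{l:pick}(a), these points lie in $\K$ and converge to $\frac12$. We prove the statement with $(\bar\Phi_n,\bar w_n,\rho_n)$ in place of $(\frac18,\bar w,\rho)$, by downward induction on $n$. If $\bar\mu_n\in\frac14Q$, it holds with $\rho_n=\delta/4$ by Lemma~\ref{l:horseshoe}, applied to the itinerary $(k,0,0,\dots)$.

Suppose it holds for $n+1$. Let $c_{k'}$ be a midpoint nearest to $\bar\Phi_{n+1}$, and let $\hat\sigma$ be the corresponding graph. Since $B\bar\mu_n\ge\frac12$, the functions $S$ and $Z$ are smooth near $(\bar\Phi_n,\bar\Phi_{n+1},\bar w_n)$. At that point they take the values $0$ and $\bar w_{n+1}$. Take $\rho_n$ small, with $|c_k-\bar\Phi_n|\le\rho_n$ and $\|w-\bar w_n\|\le\rho_n$. Then the map
\[
(\Phi,\Phi')\mapsto\big(\Gamma_k(S(\Phi,\Phi',w)),\ \hat\sigma(Z(\Phi,\Phi',w))\big)
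\]
is defined on the square of half-side $2\rho_n$ about $(\bar\Phi_n,\bar\Phi_{n+1})$, and it equals $(c_k,c_{k'})+O_\infty(1/t)$. For large $t$ it is a contraction of this square. Let $\sigma(w)$ be the first coordinate of its fixed point. Then $\sigma=c_k+O_\infty(1/t)$, and by \eqref{e:orbit} the graph of $\sigma$ is mapped into that of $\hat\sigma$. The linearised fixed point equation also has a unique solution. So a vector is tangent to $\sigma$ exactly when its image is tangent to $\hat\sigma$.
\end{proof}

Write $\theta=8t\Phi$. Fix $\theta_0\in(0,\frac12)$ so small that, for small $\eta$ and large $t$, the point $(\Phi',w')=F_t(\theta/8t,w)$ satisfies $\|w'-\bar w\|\le\rho/2$ on the region
\[
|\theta|\le\theta_0,\qquad \|w\|\le8\eta^2 .
\]
Choose $k$ with $c_k=\frac18-\frac{3\eta^2}{480}+O(1/t)$, and let $\sigma$ be given by Lemma~\ref{l:sheet}. On this region define $\Psi(\theta,w)=\Phi'-\sigma(w')$. The zeros of $\Psi$ lie in $W^s(\mu_t^*)$. By \eqref{e:affine} and \eqref{e:AB},
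\begin{equation}\label{e:Psi}
\Psi(\theta,w)=\big(\tfrac18+\tfrac3{16}Bw\big)\cos\theta+Aw-c_k+O_\infty(1/t),
\end{equation}
where derivatives are now taken in $(\theta,w,\log t)$.

Consider the cone $\cone=\{h\in Y\setminus\{0\}:\ell h\ge[h]\}$, on which $\|h\|=\ell h$. Since $\frac3{16}Bv=-\frac1{480}$, equations \eqref{e:N} and \eqref{e:Psi} give
\begin{align*}
D_w\Psi\,h&\le\big(-\tfrac{\cos\theta}{480}+\tfrac1{1000}+O(1/t)\big)\|h\|\qquad(h\in\cone),\\
\Psi(\pm\theta_0,w)&=\tfrac18(\cos\theta_0-1)+O(\eta^2+1/t),\\
\max_\theta\Psi(\theta,\xi v)&=\tfrac1{480}(3\eta^2-\xi)+O(1/t)\qquad(0\le\xi\le8\eta^2).
\end{align*}
Here $\cos\theta\ge\frac78$. For small $\eta$ and large $t$ we therefore have, with room to spare,
\begin{equation}\tag{C2}\label{C2}
\begin{gathered}
D_w\Psi\,h\le-\tfrac1{2000}\|h\|\quad(h\in\cone),\qquad \Psi(\pm\theta_0,w)<0,\\
\max_\theta\Psi(\theta,2\eta^2v)>0>\max_\theta\Psi(\theta,4\eta^2v).
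\end{gathered}
\end{equation}
In particular $\{\Psi=0\}$ is a regular level set.

\subsection{Shooting through a blender}

We now choose a past itinerary, two labels at a time, whose unstable curve just touches $\{\Psi=0\}$.

Let $\G$ be the set of $1$-Lipschitz maps from $[-\delta,\delta]$ to $\{\|w\|\le\delta\}$, with the uniform metric. For $m\in\D$, define the graph transform $G_m$ by
\[
(G_m\gamma)(\Phi')=V_m(\Phi',\gamma(\Phi)),\qquad\text{where }\Phi=U_m(\Phi',\gamma(\Phi))\in J_m .
\]
By \eqref{C1} it is well defined and maps $\G$ to itself. The graph of $G_m\gamma$ lies in the image under $F_t$ of the graph of $\gamma$.

\begin{lemma}\label{l:order}
Each $G_m$ contracts $\G$ by a factor less than $\frac13$. If $\tilde\gamma-\gamma$ takes values in $\cone$ on $J_m$, then $G_m\tilde\gamma-G_m\gamma$ takes values in $\cone$ everywhere.
\end{lemma}

\begin{proof}
Fix $\Phi'$, and let $\Phi$ and $\tilde\Phi$ be the corresponding points for $\gamma$ and $\tilde\gamma$. Put $h=\tilde\gamma(\Phi)-\gamma(\Phi)$ and $d=\tilde\gamma(\tilde\Phi)-\gamma(\Phi)$. By \eqref{C1}, $\|d-h\|\le|\tilde\Phi-\Phi|\le\epsilon\|d\|$. Hence
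\[
\|(G_m\tilde\gamma-G_m\gamma)(\Phi')-Rh\|\le\epsilon\|d\|+\tfrac14\|d-h\|\le2\epsilon\|h\| .
\]
Both claims follow from \eqref{e:R}, because $\frac14+2\epsilon<\frac13$ and $\frac14-2\epsilon>\frac18+2\epsilon$.
\end{proof}

Let $I=[-\frac\pi{8t},\frac\pi{8t}]$, which contains $J_0$ and the interval $|\theta|\le\theta_0$. Write $\gamma\prec\tilde\gamma$ if $\tilde\gamma-\gamma$ takes values in $\cone$ on $I$. By Lemma~\ref{l:order}, the two-step transforms $P_m=G_mG_0$ preserve $\prec$. Let
\[
\G_\eta=\{\gamma\in\G:\sup\nolimits_I\|\gamma\|\le8\eta^2\}.
\]

Take $\gamma\in\G_\eta$, $0\le c_m\le\eta$ and $\Phi''\in I$. The two-step orbit that defines $(P_m\gamma)(\Phi'')$ starts at some $\Phi\in J_0$, and its three mean fields are $0$, $c_m$ and $0$ up to errors $O(1/t)$. By \eqref{e:taylor}, the first step takes $w=\gamma(\Phi)$ to $Rw+27c_m^2v$ and the second step applies $R$, both up to errors $O(\eta^3+1/t)$. For small $\eta$ and large $t$ we therefore have, with room to spare,
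\begin{equation}\tag{C3}\label{C3}
\big\|(P_m\gamma)(\Phi'')-R^2\gamma(\Phi)-\tfrac{27}4c_m^2v\big\|\le\eta^2/100 .
\end{equation}
Since $\frac8{16}+\frac{27}4+\frac1{100}<8$, these $P_m$ preserve $\G_\eta$. In the direction $v$ they contract by $\frac1{16}$ and translate by amounts that are finely spaced when $t$ is large. Their images thus overlap in this direction, which is the blender property.

For $\gamma\in\G_\eta$, define
\[
\Delta(\gamma)=\max_{|\theta|\le\theta_0}\Psi\big(\theta,\gamma(\theta/8t)\big).
\]
This function is continuous. By \eqref{C2}, $\gamma\prec\tilde\gamma$ implies $\Delta(\gamma)>\Delta(\tilde\gamma)$. We write $\xi v$ also for the constant curve with that value.

\begin{proposition}\label{p:blender}
There are labels $i_1,i_2,\dots$ with $0\le c_{i_j}\le\eta$, and numbers $\xi_0,\xi_1,\dots$ in $[2\eta^2,4\eta^2]$, such that
\[
\Delta\big(P_{i_1}\cdots P_{i_j}(\xi_jv)\big)=0\qquad\text{for every }j\ge0 .
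\]
Consequently the unstable curve $\gamma_\infty$ with past itinerary $(\dots,0,i_2,0,i_1)$ satisfies $\Delta(\gamma_\infty)=0$.
\end{proposition}

\begin{proof}
The number $\xi_0$ exists by \eqref{C2} and the intermediate value theorem. Suppose the choices have been made up to step $j$. The midpoints $c_m$ are spaced by $\pi/(8t)$, and $\xi_j-\frac3{16}\eta^2$ lies in $[\eta^2,4\eta^2]$. So for large $t$, independently of $j$, we can choose $m=i_{j+1}$ with $0<c_m<\eta$ and
\[
\big|\tfrac{27}4c_m^2-\xi_j+\tfrac3{16}\eta^2\big|\le\eta^2/100 .
\]
By \eqref{C3}, on $I$ the curves $P_m(2\eta^2v)$ and $P_m(4\eta^2v)$ lie within $\eta^2/50$ of $(\xi_j-\eta^2/16)v$ and $(\xi_j+\eta^2/16)v$ respectively. Since $\frac1{16}>\frac2{50}$,
\[
P_m(2\eta^2v)\prec\xi_jv\prec P_m(4\eta^2v).
\]
Apply $P_{i_1}\cdots P_{i_j}$, which preserves $\prec$, and then $\Delta$. This shows that the continuous function $\xi\mapsto\Delta(P_{i_1}\cdots P_{i_{j+1}}(\xi v))$ is positive at $2\eta^2$ and negative at $4\eta^2$. Let $\xi_{j+1}$ be one of its zeros.

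By Lemma~\ref{l:order}, the curves $P_{i_1}\cdots P_{i_j}(\xi_jv)$ converge uniformly to $\gamma_\infty$. Hence $\gamma_\infty\in\G_\eta$ and $\Delta(\gamma_\infty)=0$.
\end{proof}

\section{Results}\label{s:results}

\subsection{Existence of tangencies}

\begin{theorem}\label{t:tangency}
There is $t_0$ with the following properties.
\begin{enumerate}
\item[(a)] For every $t\ge t_0$, an unstable curve of the transitive hyperbolic set $\Lambda_t\ni\mu_t^*$ has a quadratic tangency with $W^s(\mu_t^*)$. The orbit of this tangency lies in the homoclinic class $H_t$. In particular, no compact invariant set containing $H_t$ is uniformly hyperbolic.
\item[(b)] Let $t\ge t_0$. Every smooth map $\M\to\M$ that is sufficiently $C^1$-close to $F_t$ on a fixed large ball has a tangency between an unstable curve of the continuation of $\Lambda_t$ and the stable manifold of the continuation of $\mu_t^*$.
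\item[(c)] For a dense set of $t\in[t_0,\infty)$, the fixed point $\mu_t^*$ has a quadratic homoclinic tangency that unfolds with non-zero speed in $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Put $\psi_\infty(\theta)=\Psi(\theta,\gamma_\infty(\theta/8t))$. By Proposition~\ref{p:blender} its maximum is $0$, and by \eqref{C2} the maximum is attained at an interior point. This point is a tangency.

The fixed point's unstable curve $\gamma_*$ is $1$-Lipschitz and passes through $\mu_t^*$, so $\gamma_*=O(1/t)$ on $I$. Thus $\gamma_*\in\G_\eta$, and $\gamma_*\prec\xi_jv$ for every $j$. The curves
\[
\gamma_j=P_{i_1}\cdots P_{i_j}\gamma_*
\]
lie in the unstable manifold of $\mu_t^*$, and they satisfy
\begin{equation}\label{e:approx}
\Delta(\gamma_j)>0,\qquad \gamma_j\to\gamma_\infty .
\end{equation}
Define $\psi_j$ from $\gamma_j$ in the same way as $\psi_\infty$. By \eqref{e:Psi} and Lemma~\ref{l:horseshoe}(b), for $1\le j\le\infty$,
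\begin{equation}\label{e:concave}
\psi_j''(\theta)=-\tfrac18\cos\theta+O(\eta^2+1/t)\le-\tfrac1{10}.
\end{equation}
So the tangency is quadratic, and it is the only zero of $\psi_\infty$.

For finite $j$, equations \eqref{C2}, \eqref{e:approx} and \eqref{e:concave} show that $\psi_j$ has two simple zeros, which converge to the zero of $\psi_\infty$ as $j\to\infty$. By Lemmas~\ref{l:horseshoe} and~\ref{l:sheet}, they lie on transverse homoclinic orbits of $\mu_t^*$. These orbits share their last $2j$ past labels with the orbit of the tangency, so they converge to it at each fixed time. That orbit therefore lies in $H_t$.

(b) Fix $t$. On $J_m\times\{\|w\|\le\delta\}$ the derivative $\partial\Phi'/\partial\Phi$ is bounded away from zero, and the values of $U_m$ stay away from the ends of $J_m$. By the implicit function theorem, a $C^1$-small perturbation of $F_t$ has cross maps that are $C^1$-close to $U_m$ and $V_m$, for each of the finitely many $m\in\D$. So \eqref{C1} and \eqref{C3} persist, and the contraction in Lemma~\ref{l:horseshoe} defines the continuations of $\Lambda_t$ and $\mu_t^*$.

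The local stable manifolds are fixed points of that contraction, so they change little in $C^1$. The same holds after the finitely many steps in Lemma~\ref{l:sheet}. Hence $\Psi$ changes little in $C^1$, and \eqref{C2} persists. Proposition~\ref{p:blender} and the first paragraph of (a) use only \eqref{C1}--\eqref{C3} and the spacing of the $c_m$. They therefore give a tangency for the perturbed map.

(c) Fix $t_1>t_0$. Freeze all the labels chosen at $t=t_1$, and let $t$ vary. Only finitely many distinct labels are involved, so the curves $\gamma_j$ and the function $\Psi$ are defined on a neighbourhood of $t_1$ that does not depend on $j$. By \eqref{e:Psi}, Lemma~\ref{l:horseshoe}(b) and $t\,\partial_tc_k=-c_k$,
\[
t\,\partial_t\psi_j(\theta)=c_k+O(\eta+1/t)\ge\tfrac1{10}.
\]
Thus $\max\psi_j$ increases with $t$, at a rate bounded below independently of $j$. At $t_1$ it is positive and tends to zero as $j\to\infty$, by \eqref{e:approx}. For large $j$ it therefore vanishes at a parameter $t_j<t_1$, and $t_j\to t_1$. At $t_j$ the curve $\gamma_j$ gives a homoclinic tangency of the fixed point. It is quadratic by \eqref{e:concave}, and it unfolds with non-zero speed because $\partial_t\psi_j>0$.
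\end{proof}

Part (b) covers small perturbations of the coupling function, and small perturbations of the inverse branches that are holomorphic on $D'$ and keep them full. The tangencies thus cannot be removed by restricting attention to generic systems.

\subsection{Dynamics on attractors}

Hypothesis~\ref{hyp} concerns attractors, so it remains to decide which of them contain $H_t$.

\begin{theorem}\label{t:attractor}
There are $t_0$ and $C$ such that, for every $t\ge t_0$, each attractor $\A$ of $F_t$ satisfies one of the following.
\begin{enumerate}
\item[(i)] $\A$ contains $H_t$. It then contains a tangency and is not uniformly hyperbolic.
\item[(ii)] $\A$ has finitely many connected components, which $F_t$ permutes, and on each of them the mean field varies by less than $\pi/(4t)$. Moreover every point of $\K$, and so every point of $\A$, is within $Ct^{-2}$ of a density outside the basin of $\A$.
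\end{enumerate}
\end{theorem}

In case (ii) there is a period $P$ such that $|\Phi_{n+jP}-\Phi_n|<\pi/(4t)$ for all $n$ and $j$, along every orbit in $\A$. If $\A$ is connected or topologically mixing, we may take $P=1$. By contrast, the mean field on $H_t$ takes values near both $0$ and $\frac18$.

The proof rests on two propositions showing that $W^s(\mu_t^*)$ is hard to avoid. A \emph{continuum} is a compact connected set. We use a standard consequence of the cut wire theorem \cite[Chapter~V]{Nadler}: if the image of a continuum under a continuous real function contains $[a,b]$, then some subcontinuum has image exactly $[a,b]$.

\begin{proposition}\label{p:steer}
For large $t$, every continuum $K\subset\K$ such that $\varphi(K)$ contains a lap meets $W^s(\mu_t^*)$.
\end{proposition}

\begin{proof}
Fix $\beta_*>0$ with $\K_{\beta_*}\subset\frac14Q$. Passing to a subcontinuum, we may assume that $\varphi(K)=L_m$. Suppose that $K\subset\K_\beta$ with $\beta_*\le\beta\le\frac34$. For $\mu\in K$ and $s=\frac3{16}\cos(8t\varphi\mu)$, equation \eqref{e:affine} and Lemma~\ref{l:pick}(b) give
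\begin{equation}\label{e:steer}
\big|\varphi F_t(\mu)-\tfrac35c_m-sB\mu\big|\le\frac\beta{10}+\frac\pi{16t},\qquad B\mu\ge\tfrac12 .
\end{equation}
At the two ends of $L_m$ the parameter $s$ takes the values $\pm\frac3{16}$, so that $|sB\mu|\ge\frac3{32}\ge\frac\beta{10}+\frac3{160}$. For large $t$, the interval $\varphi(F_tK)$ therefore contains a lap $L'$ with $\frac35c_m\in L'$. Choose a continuum $K'\subset F_tK$ with $\varphi(K')=L'$.

If $\mu\in K$ and $F_t(\mu)\in K'$, then \eqref{e:steer} gives
\[
|s|\le\frac\beta5+\frac{3\pi}{8t}\le\frac9{10}\cdot\frac\beta4,
\]
provided that $t\ge15\pi/\beta_*$. By Lemma~\ref{l:pick}(a), $K'\subset\K_{40\beta/41}$.

Starting from $\beta=\frac34$ and repeating this step, we find a continuum $K''\subset\frac14Q$ that lies in a forward image of $K$ and has $\varphi(K'')=L_{m''}$. Then $m''\in\D$. Let $\sigma$ be the graph of Lemma~\ref{l:horseshoe}(a) with itinerary $(m'',0,0,\dots)$, which lies in $W^s(\mu_t^*)$. Its values are in $J_{m''}$, so $\Phi-\sigma(w)$ takes both signs on $K''$. Since $K''$ is connected, it meets this graph.
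\end{proof}

\begin{proposition}\label{p:dense}
There is $C$ such that, for large $t$, every point of $\K$ is within $Ct^{-2}$ of $W^s(\mu_t^*)\cap\K$.
\end{proposition}

\begin{proof}
Let $C_1$ bound $\|\tro_s\|$, $\|\varphi\tro_s\|$ and $\|\partial_s\tro_s\mu\|$ for $|s|\le\frac3{16}$ and $\mu\in\K$. Put $E=\max\{2\diam\K,\,8C_1\}$. Call a $C^1$ arc in $\K$ \emph{admissible} if it is parametrised by $\Phi$ with speed at most $E$. Its \emph{width} is the length of its parameter interval.

Along an admissible arc, $\dot s=-\frac32t\sin(8t\Phi)$, and the image arc has velocity $\tro_s\dot\mu+\dot s\,\partial_s\tro_s\mu$. This vector has norm at most $C_1(E+|\dot s|)$. By \eqref{e:affine} and Lemma~\ref{l:pick}(b), its mean field has modulus at least $\frac12|\dot s|-C_1E$. Hence, on a subarc where
\[
|\dot s|\ge\max\{4C_1E,\,E,\,32\},
\]
the image is admissible and the width is multiplied by at least $\frac14\min|\dot s|\ge8$. This condition fails only on intervals of length at most $C_2t^{-2}$ about the ends of the laps, for a constant $C_2$.

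An admissible arc of width $W\in[2C_2t^{-2},\pi/(16t)]$ meets at most one of these intervals. It therefore has a subarc of width at least $W/4$ whose image is admissible and has width at least $2W$. After finitely many steps we reach an admissible arc of width at least $\pi/(16t)$. This has a subarc of width $\pi/(64t)$ on which $|\dot s|\ge\frac32t\sin\frac\pi8\ge t/2$. The image of that subarc has width at least $\pi/512$, so Proposition~\ref{p:steer} applies to it. Thus every admissible arc of width $2C_2t^{-2}$ meets $W^s(\mu_t^*)$.

Finally, let $\mu\in\K$. Since $\varphi\nu_{3/4}=-\varphi\nu_{-3/4}\ge\frac12$ (see the Appendix), the segment from $\mu$ to one of $\nu_{\pm3/4}$ is admissible and has width at least $\frac12$. Its initial part of width $2C_2t^{-2}$ gives the claim with $C=2EC_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:attractor}]
If the basin of $\A$ meets $W^s(\mu_t^*)$, then $\mu_t^*\in\A$. By Section~\ref{s:manifolds} and Theorem~\ref{t:tangency}(a), case (i) holds.

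Suppose it does not. Proposition~\ref{p:dense} gives the statement about the basin. Each component of $\A$ is a continuum in $\K$, and every closed interval of length $\pi/(4t)$ contains a lap. Proposition~\ref{p:steer} therefore gives the bound on the mean field.

To count the components, cover $\A$ by finitely many balls of $\Pp$, say $p$ of them, that are uniformly attracted to $\A$. Their images under $F_t^n$ are $p$ connected sets that cover $\A$ and, for large $n$, lie in an arbitrarily small neighbourhood of it. So $\A$ cannot be split into $p+1$ disjoint non-empty compact sets, and it has at most $p$ components. Since $F_t\A=\A$, they are permuted.
\end{proof}

Both cases occur. By Lemma~\ref{l:pick}, the set $\bigcap_nF_t^n\K$ is an attractor, and it satisfies (i).

For case (ii), let $\mu_+$ be the invariant density of $\tro_{3/16}$. This operator is compact and comes from a full-branch expanding map, so its spectral radius on functions of zero integral is less than one \cite{Baladi}. Because $u_{3/16}'$ is strictly increasing, the operator preserves non-negative non-decreasing functions and does not fix constants. So $\mu_+$ is non-decreasing and not constant, and $\varphi\mu_+>0$. For $t=j\pi/(4\varphi\mu_+)$ with $j\in\mathbb N$, and $\|h\|\le1$,
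\[
F_t(\mu_++h)=\mu_++\tro_{3/16}h+O(t^2\|h\|^2).
\]
Hence $\mu_+$ is a sink that attracts a ball of radius $ct^{-2}$, with $c>0$ independent of $j$. Case (ii) therefore cannot be omitted, and the exponent of $t$ in its statement about basins is optimal.

\section{Conclusion}\label{s:conclusion}

At strong coupling, the thermodynamic limit of Wormell's system has tangencies at every parameter, and small perturbations do not remove them. Its uniformly hyperbolic attractors, when they exist, have almost periodic mean fields and basins that contain no ball of radius $Ct^{-2}$ centred in $\K$. Any attractor whose mean field is not periodic to within $\pi/(4t)$ contains a tangency. In this regime, Hypothesis~\ref{hyp} as read in \cite{Wormell} can hold only where there is no macroscopic chaos to describe.

Some questions remain. We have not shown that $H_t$ is itself an attractor or carries a physical measure. For some $t$, most orbits might eventually be captured by attractors of type (ii), as happens in the periodic windows of the quadratic family. Our results concern the limit $M\to\infty$ and do not address the effect of finite-size fluctuations. Finally, a proof at moderate couplings such as $t\approx2.786$ would probably require validated numerics.

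\appendix
\section*{Appendix}

\subsection*{Proof of Lemma~\ref{l:pick}}

Let $\Omega(r)=\C\setminus\{x\in\R:|x|\ge r\}$. We use the Nevanlinna representation in the following form \cite[Section~V.4]{Bhatia}. A non-constant function $f$, real on $(-r,r)$, is holomorphic on $\Omega(r)$ and maps the upper half-plane into itself if and only if
\[
f(z)=f(0)+\int_{[-1/r,1/r]}\frac{z}{1-bz}\,d\lambda(b)
\]
for a finite non-zero positive measure $\lambda$. Differentiating, we see that a probability density lies in $\K_\beta$ exactly when its primitive is such a function on $\Omega(1/\beta)$. This characterisation is the one used in \cite{BKZ}.

(a) Put $y=2/\beta-1$. Since $2|s|y<1$, the map $p_s$ is increasing on $[-y,y]$. The image of this interval contains $[-r,r]$, where
\[
r=y-|s|(y^2-1)\ge\frac{2-\beta-\tau(1-\beta)}\beta=\frac1{\beta'} .
\]
The formula $u_s(z)=\big(1-\sqrt{1-4s(z-s)}\big)/(2s)$ shows that $u_s$ preserves the upper half-plane, and $u_0$ is the identity. So both branches $(u_s\pm1)/2$ map $\Omega(1/\beta')$ into $\Omega(1/\beta)$ and preserve the upper half-plane. If $f$ is a primitive of $\mu$, then $f\circ\frac{u_s-1}2+f\circ\frac{u_s+1}2$ is a primitive of $\tro_s\mu$. This proves (a). The invariance of $\K$ is the case $\beta=\frac34$, $\tau=1$.

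(b) By convexity it is enough to treat $\mu=\nu_b$. We have $\nu_b=\frac12(1-b^2)\sum_{n\ge0}(n+1)b^nq^n$ and $1-\dd^2=4|q|(1-|q|)$. Integrating term by term gives
\[
\varphi\nu_b=b\sum_{j\ge0}\frac{2b^{2j}}{(2j+1)(2j+3)},\qquad A\nu_b=2\varphi\nu_b-b,\qquad B\nu_b=(1-b^2)\sum_{j\ge0}\omega_jb^{2j},
\]
where $\omega_j=\frac{4(2j+1)}{(2j+2)(2j+3)}$. For $0<b^2\le\frac9{16}$,
\[
\frac23\le\frac{\varphi\nu_b}b\le\frac23+\frac2{15}b^2+\frac2{35}\,\frac{b^4}{1-b^2}<\frac{11}{14}.
\]
Hence $|A\nu_b-\frac35\varphi\nu_b|=|\frac75\varphi\nu_b-b|\le|b|/10$. The sequence $\omega_j$ is decreasing, so $B\nu_b=\omega_0-\sum_{j\ge1}(\omega_{j-1}-\omega_j)b^{2j}$ decreases in $b^2$. Keeping three terms of the original series at $b^2=\frac9{16}$ gives
\[
B\nu_b\ge\frac7{16}\Big(\frac23+\frac35\cdot\frac9{16}+\frac{10}{21}\cdot\frac{81}{256}\Big)>\frac12 .
\]

(c) Write $F_t^n\mu=\sum_j\chi_j'\cdot\mu\circ\chi_j$, where the $\chi_j$ are the $2^n$ inverse branches of the composed map. The intervals $I_j=\chi_j([-1,1])$ partition $[-1,1]$ and have length at most $2(4/5)^n$. By the proof of (a), each $\chi_j$ maps $\Omega(\frac43)$ into itself and preserves the upper half-plane. So $\chi_j'/|I_j|\in\K$, and therefore $|\chi_j'|\le C|I_j|$ on $D'$. Also $\chi_j(D')\subset D$, by Section~\ref{ss:spaces}.

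Let $a_j\ge0$ be the mean of $\mu$ over $I_j$. Then $\sum_ja_j\chi_j'\in\K$ by convexity, and $|\mu\circ\chi_j-a_j|\le C|I_j|\,\|\mu\|$ on $D'$. Hence
\[
\sup_{D'}\Big|F_t^n\mu-\sum_ja_j\chi_j'\Big|\le C\|\mu\|\sum_j|I_j|^2\le C(4/5)^n\|\mu\| .
\]
Cauchy's estimates convert this into a bound in $X$. \qed

\subsection*{Derivation of \eqref{e:taylor}}

Iterating the identity $u_s=q-s(1-u_s^2)$ gives
\[
u_s=q-s(1-q^2)-2s^2q(1-q^2)+O(s^3).
\]
Thus $u_s'=1+2sq+24s^2v+O(s^3)$ and $u_su_s'=q+12sv+O(s^2)$. Since $\tro_0q=q/2$,
\[
\tro_s\big(\tfrac12+\tfrac32\Phi q\big)=\tfrac12u_s'+\tfrac34\Phi\,u_su_s'=\tfrac12+\big(s+\tfrac34\Phi\big)(q+12sv)+O(|s|^3+|\Phi|s^2).
\]
Substituting $s=S(\Phi,\Phi',0)=\frac32\Phi'-\frac34\Phi$ and applying $\Pi$ gives \eqref{e:taylor} for $w=0$. At the origin, the derivative of $Z$ in a direction $h\in Y$ is $\Pi\big(\tro_0h-\frac32(Ah)q\big)=Rh$. Therefore $Z(\Phi,\Phi',w)-Z(\Phi,\Phi',0)=Rw+O(r\|w\|)$, which completes the derivation.

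\end{document}
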